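# A Riemann–Roch theorem for holomorphic étale groupoids in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrot proved a higher index theorem for the Dolbeault operator of the complex plane, equivariant under a discrete group of local conformal maps. We prove such a theorem for all Hausdorff holomorphic étale groupoids, in every dimension and with no hypothesis on the fixed points. The formula is an explicit Todd cocycle supported on the germs of finite order. The main step shows that germs of infinite order contribute nothing to periodic cyclic cohomology. This also answers Perrot's question about his traces at higher-order fixed points: their periodic classes vanish.

## 1. Introduction

Let $\Gamma\rightrightarrows M$ be a Hausdorff, second countable, holomorphic étale groupoid, and let $\mathcal A=C_c^\infty(\Gamma)$. We take $M$ open in $\mathbb C^n$, which is no restriction up to Morita equivalence (see §7). An arrow $\gamma$ defines a germ of biholomorphism from $s(\gamma)$ to $r(\gamma)$, with Jacobian matrix $J(\gamma)$. The basic example is a countable group $G$ acting by partially defined biholomorphisms, for which $\mathcal A=C_c^\infty(M)\rtimes G$.

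### Previous results

For $n=1$, Perrot [P2], extending the fixed-point-free case [P1], showed that the Chern character of the higher index of $\bar\partial$ is given by cap product with $\Phi+\mathrm{Td}$. Here $\mathrm{Td}$ is a cyclic 2-cocycle, and $\Phi$ is the trace
$$
\Phi(a)=\sum_{(g,z_0)}\frac{-1}{(\nu-1)!}\,\partial_z^{\nu-1}\Big(\frac{(z-z_0)^\nu}{g(z)-z}\,a(g,z)\Big)_{z=z_0}.\tag{1}
$$
The sum runs over the isolated fixed points, and $\nu$ is the multiplicity. He left open whether the terms with $\nu\ge2$ have nonzero periodic class or pair nontrivially with $K$-theory.

In higher dimensions, the index formulas I know for general non-isometric actions either localize at the units or restrict the fixed points.

- Perrot and Rodsphon [PR], continuing the work of Connes and Moscovici [CM], compute the component at the units; see also [P5]. They obtain the full character of the transverse signature operator when there are no fixed points on the bundle of metrics.
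- Perrot [P4] gives residue formulas for other components under a nondegeneracy hypothesis.

Contributions of infinite order were known to vanish when a certain Euler class is nilpotent, for example under finiteness of cohomological dimension [Bu, N, Cr]. Savin and Schrohe [SS] prove vanishing of the localized index at an element detected by a homomorphism $G\to\mathbb Z$. For abstract groups, vanishing in periodic cyclic cohomology is false (see [EM]). The recent preprint [O] on the $\ell^1$-Bass conjecture concerns the different question of traces of idempotents over group algebras.

### New results

The set of loops $I=\{\gamma:s(\gamma)=r(\gamma)\}$ is an analytic subset of $\Gamma$, possibly singular. Write $I=I_{\rm fin}\sqcup I_{\inf}$ according as the *germ* of the loop has finite or infinite order.

For each $k$, the condition that the $k$-th power of the germ be the identity is open and closed on $I$. Since $I$ is locally connected, $I_{\rm fin}$ and $I_{\inf}$ are open and closed. Cyclic homology splits accordingly (§2). Let $S$ be Connes' periodicity operator.

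**Theorem A.** *Let $N=n(n+1)(2n^2+2n+1)$. Then $S^N=0$ on the summand $HC_*(\Gamma)_{I_{\inf}}$.*

Germs of finite order are linearizable. Hence $I_{\rm fin}=\coprod_\kappa I_\kappa$, where $\kappa$ runs over the conjugacy classes of finite order in $GL_n(\mathbb C)$ and $I_\kappa=\{\gamma\in I_{\rm fin}:J(\gamma)\in\kappa\}$. The $I_\kappa$ form a locally finite family of closed complex submanifolds of $\Gamma$. The dimension $m$ of $I_\kappa$ is the multiplicity of the eigenvalue $1$ in $\kappa$.

Define a holomorphic function near the spectrum of $\kappa$ by
$$
\phi_\kappa(\lambda)=\frac{\log\lambda}{1-\lambda^{-1}}\ \text{ near }1,\qquad \phi_\kappa(\lambda)=\frac1{1-\lambda^{-1}}\ \text{ near the other eigenvalues.}
$$
For $Y\subset I$ put $B_l(Y)=\{(\gamma_0,\dots,\gamma_l)\in\Gamma^{l+1}:\gamma_0\cdots\gamma_l\in Y\}$. Set
$$
\tau_\kappa(a_0,\dots,a_{2m})=\Big(\frac i{2\pi}\Big)^m\int_{B_{2m}(I_\kappa)}d_1\cdots d_{2m}\Big[a_0(\gamma_0)\cdots a_{2m}(\gamma_{2m})\,\det\phi_\kappa\big(J(\gamma_0)\cdots J(\gamma_{2m})\big)\Big].\tag{2}
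$$
Here $d_j$ is the exterior derivative in the variable $\gamma_j$, taken on $\Gamma^{2m+1}$ before restricting.

In §4 we show that $\tau_\kappa$ is a cyclic cocycle. We also turn the Dolbeault complex into a finitely summable Fredholm module over $\mathcal A$, although there is in general no invariant metric or conformal structure. Let $\mathrm{Ch}(\bar\partial)$ be its Connes character.

**Theorem B.** *In $HP^0(\mathcal A)$,*
$$\mathrm{Ch}(\bar\partial)=\sum_\kappa\tau_\kappa .$$

For a group $G$ as above, let $\mathcal B$ be a Fréchet $m$-algebra completion of its group ring, and let $\tilde\rho(fU_g^*)=fU_g^*\otimes U_g^*$. As in [P2], composing $\tilde\rho$ with the Fredholm module gives a quasihomomorphism $\rho$ and a push-forward $\rho_!$ in $K$-theory.

**Corollary C.** *In every dimension, if $x$ is represented by an idempotent in $M_\infty(\mathcal A)$ or an invertible in $M_\infty(\mathcal A)^+$, then*
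$$\mathrm{ch}(\rho_!x)=\Big(\sum_\kappa\tau_\kappa\Big)\cap\mathrm{ch}(\tilde\rho(x))\quad\text{in }HP_*(\mathcal B).$$

**Corollary D.** *Let $n=1$. The part of (1) over any conjugation-invariant set of germs of infinite order is zero in $HP^0(\mathcal A)$, and so pairs trivially with $K$-theory. This applies to all fixed points of multiplicity $\nu\ge2$. In Perrot's theorem, $\Phi$ can be replaced by*
$$\Phi_{\rm fin}(a)=\sum \frac{a(g,z_0)}{1-g'(z_0)},$$
*summed over the nontrivial germs of finite order. Moreover $\sum_\kappa\tau_\kappa=\Phi_{\rm fin}+\mathrm{Td}$.*

The proof of Theorem A uses Bott's vanishing argument [Bo2], the one-form of his residue formula [Bo1], and Connes' passage to the bundle of metrics [C2]. Theorem A then allows us to prove Theorem B by testing on geometric cycles, in the spirit of [BC, C2]. No analysis at degenerate fixed points is needed. As in [P2], we do not extend the cocycles to completions of $\mathcal A$.

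## 2. Known facts

A cyclic $2q$-cocycle pairs with an idempotent by $\langle\varphi,p\rangle=\varphi(p,\dots,p)/q!$. The operator $S$ is normalized to preserve this pairing, and $\#$ denotes the cup product [C1]. In this section $\mathcal G$ is a Hausdorff étale Lie groupoid with loop space $I$.

**(F1) Localization** ([BN]; [Cr, §§3.4, 4.1]). Let $HC_*(\mathcal G)$ be the cyclic homology with chains $C_c^\infty(\mathcal G^{l+1})$. For a locally closed, conjugation-invariant $Y\subset I$, define $HC_*(\mathcal G)_Y$ using the compactly supported sections over $B_l(Y)$ of the sheaf of germs of smooth functions on $\mathcal G^{l+1}$. Then $HC_*(\mathcal G)=HC_*(\mathcal G)_I$.

Étale functors act on these groups by summation over fibres, and Morita equivalences induce isomorphisms. A partition of $Y$ into invariant open sets gives a direct sum decomposition. Since the sheaves are c-soft, an invariant open subset of $Y$ and its complement give a long exact sequence compatible with $S$.

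Let $\mathcal Z_Y=Y\rtimes\mathcal G$ be the conjugation groupoid, with central section $\vartheta(y)=(y,y)$. Then $HC_*(\mathcal G)_Y$ is the cyclic homology of $(\mathcal Z_Y,\vartheta)$ with coefficients in a $\vartheta$-cyclic sheaf, namely the germs of smooth functions on the powers of $\mathcal G^{(0)}$.

**(F2) Loops of infinite order** ([Cr, §§3.3–3.4], extending [N]). Suppose all loops in $Y$ have infinite order. Let $\mathsf e\in H^2(\mathcal N_Y;\mathbb Z)$ be the class of the central extension $\mathcal Z_Y\to\mathcal N_Y=\mathcal Z_Y/\vartheta^{\mathbb Z}$. If $\mathsf e^j=0$ with complex coefficients, then $S^j=0$ on the cyclic homology of every $\vartheta$-cyclic sheaf, and in particular on $HC_*(\mathcal G)_Y$.

We recall the reason. Such sheaves are sheaves on the category $(\Lambda_\infty\times\mathcal Z_Y)/\mathbb Z$, where $\Lambda_\infty$ is the paracyclic category. The operator $S$ is the action of the class of the extension $\Lambda_\infty\to\Lambda$. This extension and $\mathcal Z_Y\to\mathcal N_Y$ both pull back to $\Lambda_\infty\times\mathcal Z_Y$, so their classes agree there up to sign.

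**(F3) Loops of finite order** ([BN]; [Cr, §4]). Suppose $Y$ is open and closed in $I$, consists of loops of finite order, and is an invariantly oriented manifold of even real dimension $D$. Restricting the coefficient sheaf to $Y$ and applying the Hochschild–Kostant–Rosenberg (HKR) map gives
$$HC_l(\mathcal G)_Y\cong\bigoplus_{j\ge0}\mathbb H_{l-2j}(\mathcal Z_Y;\Omega_Y^{\le j}),$$
with $S$ induced by truncation. Here $\mathbb H_i$ is the homology of the double complex $\Omega_c^q(\mathcal Z_Y^{(p)})$, $q\le j$, in degree $i=p-q$. For $j\ge D$ it equals $H_{i+D}(B\mathcal Z_Y;\mathbb C)$, by Poincaré duality.

For even $l$, truncation therefore defines maps
$$\iota:H_{\rm ev}(B\mathcal Z_Y;\mathbb C)\to HC_l(\mathcal G)_Y .$$
They commute with $S$ and with orientation-preserving étale functors. Their image contains the image of $S^D$.

If $\mathcal G=P\rtimes\mu$ with $\mu$ finite, the Chern character $K^0_\mu(P)\otimes\mathbb C\to HP_0(\mathcal G)$ is an isomorphism [BC]. Topological $K$-theory always has compact supports.

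**(F4) Cocycles** [H]. Every homology class of $B\mathcal G$ comes from an open subset $W$ of some $\mathbb R^{2b}$, through the classifying map of a smooth $\mathcal G$-valued cocycle on an open cover of $W$.

**(F5) Conjugation.** Suppose two homomorphisms into matrices over an algebra satisfy $\alpha_1(a)=v\alpha_2(a)v'$, where $v'v$ acts as a two-sided unit on the image of $\alpha_2$. Then they induce the same maps on $K_0$ and on cyclic homology. Indeed,
$$\begin{pmatrix}1&v\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-v'&1\end{pmatrix}\begin{pmatrix}1&v\\0&1\end{pmatrix}$$
conjugates $0\oplus\alpha_2$ to $\alpha_1\oplus0$.

**(F6) The character computes the index** [C1, Cu, P3]. Let $F$ be an odd bounded involution on a graded Hilbert space. Let $\mathfrak D$ be the Banach algebra of even operators $a$ with $[F,a]$ in the Schatten class $\mathcal L^p$. For $2q\ge p$ put
$$\mathrm{Ch}(a_0,\dots,a_{2q})=(-1)^qq!\,\mathrm{Str}\big(a_0[F,a_1]\cdots[F,a_{2q}]\big).$$
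For every Fréchet $m$-algebra $\mathcal B$, the index map $K_*(\mathfrak D\hat\otimes\mathcal B)\to K_*(\mathcal L^p\hat\otimes\mathcal B)$ satisfies $\mathrm{ch}(\mathrm{Ind}\,x)=\mathrm{Ch}\cap\mathrm{ch}(x)$ in $HP_*(\mathcal B)$.

**(F7) The equivariant families index theorem** [A, AS]. Let a finite cyclic group $\mu$ act on a Hermitian vector bundle $T\to W$, trivially on the oriented base. For $\xi\in K^0_\mu(T)$, let $\mathrm{Ind}\,\xi\in K^0_\mu(W)$ be the index of the Dolbeault family on $\mathbb P(T\oplus\mathbb C)$ twisted by $\xi$. If $g\in\mu$ acts on the fibres with conjugacy class $\kappa$, then
$$\int_W\mathrm{ch}_g(\mathrm{Ind}\,\xi)=\int_{T^g}\mathrm{ch}_g(\xi)\,\mathrm{td}_g(T),\qquad \mathrm{td}_g(T)=\prod_j\phi_\kappa(\lambda_je^{x_j}).$$
Here the $\lambda_j$ are the eigenvalues of $g$, and the $x_j$ are the Chern roots of the corresponding eigenbundles.

## 3. Proof of Theorem A

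Groupoid cohomology means sheaf cohomology, and $\mathcal C^\infty$ is the sheaf of smooth complex functions.

**Lemma 3.1 (Bott).** *Let $\mathcal G$ be an étale Lie groupoid of real dimension $D$. If $x\in H^*(\mathcal G;\mathbb C)$ maps to zero in $H^*(\mathcal G;\mathcal C^\infty)$, then $x^{D+1}=0$.*

*Proof.* Resolve $\mathbb C$ by the de Rham complex. The class $x$ lifts to the hypercohomology of $\Omega^{\ge1}$. So $x^{D+1}$ lifts to that of $\Omega^{\ge D+1}=0$. ∎

**Lemma 3.2.** *There are closed invariant analytic sets $I_{\inf}=A_0\supset\dots\supset A_n=\emptyset$ with the following property. Each $A_j\setminus A_{j+1}$ is a disjoint union of relatively open, invariant complex manifolds $Y$, each of one of these types.*

1. *The characteristic polynomial of $J$ is constant on $Y$ and has a root which is not a root of unity.*
2. *For some $a\ge 1$, the form $d\,\mathrm{tr}(J^a)$ vanishes nowhere on $Y$.*
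3. *For some $k$, the matrix $J^k-1$ is nilpotent and nonzero, and both it and its square have constant rank on $Y$.*
4. *For some $k$ and some $\ell\ge2$, the germ of $y^k$ has the form $z+X_\ell(y)(z)+O(|z|^{\ell+1})$ in centred coordinates for all $y\in Y$, where $X_\ell(y)\neq0$ is homogeneous of degree $\ell$.*

*Proof.* We have $\dim I_{\inf}<n$, because a biholomorphism fixing an open set is locally the identity. Suppose $A_j$ is constructed. For each irreducible component $C$ of $A_j$, define a proper analytic subset $C'$ as follows.

If some $\mathrm{tr}(J^a)$ is nonconstant on $C$, take the least such $a$. Let $C'$ be the union of the singular set of $C$ and the critical set of this function on the regular part. It is analytic by the Jacobian criterion.

Otherwise the eigenvalues are constant on $C$. If one of them is not a root of unity, put $C'=\emptyset$.

In the remaining case let $k$ be least with $J^k$ unipotent. If $J^k\not\equiv1$ on $C$, let $C'$ be the set where $J^k-1$ or its square has less than its maximal rank on $C$. If $J^k\equiv1$, let $\ell$ be the least degree in which the Taylor series of $y^k-\mathrm{id}$ is not identically zero on $C$. It exists because the germs have infinite order. Let $C'$ be the zero set of that term.

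Let $A_{j+1}$ be the union of the singular set of $A_j$ and all the $C'$. It is analytic and has smaller dimension. By the identity principle, the data attached to $C$ can be read on any nonempty open subset of its regular part. Conjugation by a local bisection preserves these data and the conditions defining $C'$. So $A_{j+1}$ is invariant. Finally, group the components of $A_j\setminus A_{j+1}$ according to their dimension and their data. ∎

**Proposition 3.3.** *For each such $Y$, we have $\mathsf e^{N_0}=0$ in $H^*(\mathcal N_Y;\mathbb C)$, where $N_0=(n+1)(2n^2+2n+1)$.*

This implies Theorem A. By (F1) and (F2), $S^{N_0}$ vanishes on $HC_*(\Gamma)_{A_j\setminus A_{j+1}}$. The long exact sequences then give $S^{nN_0}=0$ on $HC_*(\Gamma)_{A_0}$.

*Proof.* Write $\mathcal Z=\mathcal Z_Y$ and $\mathcal N_k=\mathcal Z/\vartheta^{k\mathbb Z}$, with Euler class $\mathsf e_k$. Two continuous sections of a Hausdorff étale space over a connected set agree everywhere or nowhere. Hence $\vartheta^{k\mathbb Z}$ is closed, and $\mathcal N_k$ is a Hausdorff étale Lie groupoid.

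The functor $\mathcal N_k\to\mathcal N_1$ has finite kernel. It induces an isomorphism on complex cohomology, which sends $\mathsf e$ to $k\mathsf e_k$. So we may work with any $\mathsf e_k$. We may also replace $Y$ by an equivariant fibre bundle over $Y$ with convex fibres, since this does not change cohomology with constant coefficients.

Let $T\to Y$ be the pullback of the holomorphic tangent bundle of $M$. It is a $\mathcal Z$-bundle on which $\vartheta$ acts by $J$.

**Type 1.** Let $L$ be the determinant of the generalized eigenbundle of an eigenvalue which is not a root of unity. Then $\vartheta$ acts on $L$ by a constant $\lambda=\exp(2\pi i\alpha)$ with $\alpha\in\mathbb C\setminus\mathbb Q$.

The nonvanishing sections of $L$, modulo $\lambda^{\mathbb Z}$, form an $\mathcal N_1$-equivariant torsor under $\mathcal C^\infty/(\mathbb Z\oplus\mathbb Z\alpha)$. Its boundary in $H^2(\mathcal N_1;\mathbb Z\oplus\mathbb Z\alpha)$ has the form $c\pm\alpha\mathsf e$ with $c$ integral. Indeed, the coefficient of $\alpha$ is computed by lifting arrows of $\mathcal N_1$ locally to $\mathcal Z$ and recording the power of $\vartheta$ by which the lifts fail to be multiplicative.

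Being a boundary, this class vanishes in $H^2(\mathcal N_1;\mathcal C^\infty)$. Lemma 3.1 gives
$$(c\pm\alpha\mathsf e)^{2n+1}=0\quad\text{in }H^*(\mathcal N_1;\mathbb C).$$
Choose a field automorphism of $\mathbb C$ sending $\alpha$ to some $\alpha'\ne\alpha$. It acts on this ring and fixes integral classes, so $(c\pm\alpha'\mathsf e)^{2n+1}=0$ as well. Thus $(\alpha-\alpha')\mathsf e$ is a difference of two commuting elements whose $(2n+1)$-st powers vanish. Hence $\mathsf e^{4n+1}=0$.

**Types 2 and 3.** We construct an $\mathcal N_k$-vector bundle $V$ of rank at most $n^2$ and a smooth cocycle on $\mathcal Z$,
$$b(h)\in V_{s(h)},\qquad b(h'h)=h^{-1}b(h')+b(h),$$
such that $v=b(\vartheta^k)$ vanishes nowhere.

In type 2, take $k=1$, $V=T^*Y$ and
$$b(h)=\mathrm{tr}\big(J(y)^aJ(h)^{-1}dJ(h)\big),$$
where $y\in Y$ is the source of $h$. The cocycle identity follows from the chain rule and from $J(hyh^{-1})=J(h)J(y)J(h)^{-1}$. Here $v=\frac1a\,d\,\mathrm{tr}(J^a)$.

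In type 3, put $K_j=\ker(J^k-1)^j\subset T$ for $j=1,2$, and $V=\mathrm{Hom}(K_2/K_1,K_1)$. Choose a smooth splitting $\psi:K_2/K_1\to K_2$ and put $b(h)=h^{-1}\psi h-\psi$. Then $v=(J^{-k}-1)\psi$ vanishes nowhere.

In both cases $v$ is invariant, since $\vartheta^k$ is central and acts trivially on $V$. Pass to the affine bundle
$$Y_1=\{\alpha\in V^*:\alpha(v)=1\}.$$
The function $(h,\alpha)\mapsto\alpha(b(h))$ is a smooth homomorphism $Y_1\rtimes\mathcal Z\to\mathbb C$ with value $1$ on $\vartheta^k$. It splits the push-out of the central extension along $\mathbb Z\to\mathcal C^\infty$. So $\mathsf e_k$ vanishes in $H^2(Y_1\rtimes\mathcal N_k;\mathcal C^\infty)$. Since $\dim_{\mathbb R}Y_1\le2n^2+2n$, Lemma 3.1 finishes these cases.

**Type 4.** Now $\mathcal N_k$ acts on $T$, and $X_\ell$ is a nowhere vanishing invariant section of $\mathrm{Sym}^\ell T^*\otimes T$. Let $Y_1\to Y$ be the bundle of Hermitian metrics on $T$. Let $U$ be the open subset of the pullback of $T$ to $Y_1$ defined by $X_\ell(v)\ne0$. Lemma 3.4 below shows that $\mathsf e_k^{n+1}=0$ on $U\rtimes\mathcal N_k$.

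To descend to $Y_1$, choose $\psi\in C_c^\infty(0,\infty)$ with $\psi\ge0$ and $\psi(1)>0$. Using the tautological metric, let $\|X_\ell\|^2$ be the mean of $|X_\ell(v)|^2$ on the unit sphere. Consider the fibrewise density
$$\psi(|v|^2)\,\psi\big(|X_\ell(v)|^2/\|X_\ell\|^2\big)\,d\mathrm{vol}(v).$$
It is smooth and invariant. Its support lies in $U$ and is proper over $Y_1$. Its mass is positive, because the mean value is attained on the sphere. Normalize the mass to $1$.

Cohomology with coefficients in $\mathcal C^\infty$ is computed by smooth functions on the nerve. Integration against our density is a cochain map, and it is a left inverse of
$$H^*(Y_1\rtimes\mathcal N_k;\mathcal C^\infty)\to H^*(U\rtimes\mathcal N_k;\mathcal C^\infty).$$
Hence $\mathsf e_k^{n+1}$ vanishes in the first group. Since $\dim_{\mathbb R}Y_1\le n^2+2n$, Lemma 3.1 gives $\mathsf e_k^{N_0}=0$. ∎

The point of the next lemma is that its exponent does not depend on $\ell$.

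**Lemma 3.4.** *In type 4, $\mathsf e_k^{n+1}=0$ in $H^*(U\rtimes\mathcal N_k;\mathbb C)$.*

*Proof.* By (F4), it suffices to prove this after pullback by a smooth cocycle on a good cover $(W_i)$ of a manifold $W$. Lifting the cocycle to $\mathcal Z$ gives smooth maps $y_i:W_i\to Y$, $v_i:W_i\to\mathbb C^n$ and $h_{ij}:W_i\cap W_j\to\Gamma$ such that
$$X_\ell(y_i)(v_i)\ne0,\quad h_{ij}y_jh_{ij}^{-1}=y_i,\quad J(h_{ij})v_j=v_i,\quad h_{ij}h_{jl}=h_{il}\,y_l^{k\nu_{ijl}} .$$
The integer cocycle $\nu$ represents $\mathsf e_k$. Choose smooth real functions $t_{ij}$ and one-forms $\theta_i$ with
$$t_{ij}+t_{jl}-t_{il}=-\nu_{ijl},\qquad dt_{ij}=\theta_j-\theta_i .$$
The global two-form $\omega=d\theta_i$ represents $\pm\mathsf e_k$. We must show that $\omega^{n+1}$ is exact.

*Formal flows.* Write $\hat h(z)=h(s(h)+z)-r(h)$ for the Taylor series of an arrow $h$. Let $\epsilon$ be a formal parameter, and let $\zeta\in\epsilon\,\mathcal C_W^\infty[[\epsilon]]^n$. A smooth family of arrows consists locally of germs of a single biholomorphism. So the chain rule gives
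$$d\big(r(h)+\hat h(\zeta)\big)=\hat h'(\zeta)\,d\big(s(h)+\zeta\big),\tag{3}$$
where $d$ acts on $W$ only.

Put $x_i=s(y_i)$. The Taylor coefficients of $y_i^{kt}$ are polynomials in $t\in\mathbb Z$. They define a formal flow $\varphi_i^t$, $t\in\mathbb R$, whose generator $X_i$ has leading term $X_\ell(y_i)$. Polynomial identities valid for all integers $t$ hold for all $t$. Thus $\hat h_{ij}\varphi_j^t=\varphi_i^t\hat h_{ij}$, and (3) holds for $\varphi_i^t$ when $t$ is constant. Letting $t$ be a function, or differentiating at $t=0$, we obtain
$$
\begin{aligned}
d\big(x_i+\varphi_i^t(\zeta)\big)&=(\varphi_i^t)'(\zeta)\big[d(x_i+\zeta)+X_i(\zeta)\,dt\big],\\
d\big(X_i(\zeta)\big)&=X_i'(\zeta)\,d(x_i+\zeta).
\end{aligned}\tag{4}
$$

*A formal arc.* By the choice of $t_{ij}$, the formal maps $G_{ij}=\hat h_{ij}\circ\varphi_j^{t_{ij}}$ satisfy $G_{ij}G_{jl}=G_{il}$. Their linear parts $J(h_{ij})$ define a vector bundle on $W$. Choose formal arcs
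$$\zeta_i=\epsilon v_i+O(\epsilon^2)\quad\text{with}\quad\zeta_i=G_{ij}(\zeta_j).$$
This can be done order by order, since each obstruction lies in $H^1$ of the sheaf of smooth sections of that bundle, which is zero.

The matrices $G_{ij}'(\zeta_j)$ define a locally free $\mathcal C_W^\infty[[\epsilon]]$-module $\mathcal V$ of rank $n$. Put
$$\xi_i=X_i(\zeta_i),\qquad \eta_i=d(x_i+\zeta_i)+\xi_i\,\theta_i .$$
Since $G_{ij}$ intertwines the flows, $\xi_i=G_{ij}'(\zeta_j)\xi_j$. By (3) and (4),
$$d(x_i+\zeta_i)=G_{ij}'(\zeta_j)\big[d(x_j+\zeta_j)+\xi_j(\theta_j-\theta_i)\big],$$
so $\eta_i=G_{ij}'(\zeta_j)\eta_j$. Thus $\xi$ is a global section of $\mathcal V$, and $\eta$ is a global $\mathcal V$-valued one-form. The second identity in (4) gives
$$d\eta_i=X_i'(\zeta_i)\,\eta_i\wedge\theta_i+\xi_i\,\omega.\tag{5}$$

*Conclusion.* We have $\xi_i=\epsilon^\ell\big(X_\ell(y_i)(v_i)+O(\epsilon)\big)$, and the leading coefficient vanishes nowhere. A partition of unity therefore gives a global section $\alpha$ of $\epsilon^{-\ell}\mathcal V^*$ with $\alpha(\xi)=1$. Put $\beta=\alpha(\eta)\in\Omega^1(W)((\epsilon))$.

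By (5), $\omega-d\beta$ lies locally in the ideal generated by the $n$ components of $\eta_i$. Hence $(\omega-d\beta)^{n+1}=0$, and $\omega^{n+1}$ is exact in $\Omega^*(W)((\epsilon))$. Taking the coefficient of $\epsilon^0$ shows that it is exact in $\Omega^*(W)$. ∎

## 4. The two sides of Theorem B

### The Dolbeault module

We compensate for the lack of an invariant metric by using Sobolev norms of mixed order. Related ideas appear in [HS].

Let $X$ be a compact Hermitian manifold of dimension $n$, with Sobolev spaces $L^2_s$. Let $\Pi$ be the harmonic projection and let $K=\bar\partial^*\Delta^{-1}$. Then $K^2=0$ and $\bar\partial K+K\bar\partial=1-\Pi$. Define Hilbert spaces, with their graph norms, by
$$\mathcal H^q_s=\big\{\omega\in L^2_{s-q/2}(X,\Lambda^{0,q}):\ \bar\partial\omega\in L^2_{s-(q+1)/2}\big\},\qquad \mathcal H_s=\bigoplus_q\mathcal H^q_s .$$
The operator $F=\bar\partial+K$ is odd and bounded on $\mathcal H(X)=\mathcal H_0$, and $F^2=1-\Pi$.

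**Lemma 4.1.** *Let $h$ be a biholomorphism from an open subset of $X$ onto an open subset of another such manifold $X'$. Let $f$ be smooth with compact support in the domain of $h$. Then $u=f\,h^*:\mathcal H(X')\to\mathcal H(X)$ is bounded, and $[F,u]=F_Xu-uF_{X'}$ maps $\mathcal H_0$ boundedly to $\mathcal H_{1/2}$. In particular $[F,u]\in\mathcal L^{4n+1}$.*

*Proof.* Both $u$ and $u_1=[\bar\partial,u]=\bar\partial f\wedge h^*$ are bounded on all Sobolev spaces. So $u$ is bounded on $\mathcal H_0$.

Let $\omega\in\mathcal H_0^q$. Then $u_1\omega\in L^2_{-q/2}$ and $\bar\partial u_1\omega=-u_1\bar\partial\omega\in L^2_{-(q+1)/2}$. This says that $u_1\omega\in\mathcal H^{q+1}_{1/2}$.

Next, $[K,u]\omega\in L^2_{1-q/2}$, and
$$\bar\partial[K,u]\omega=-[K,u]\bar\partial\omega-[\Pi,u]\omega-(Ku_1+u_1K)\omega\ \in L^2_{(1-q)/2}.$$
This says that $[K,u]\omega\in\mathcal H^{q-1}_{1/2}$.

Finally, $\mathcal H_{1/2}\to\mathcal H_0$ is a restriction of Sobolev inclusions of order $1/2$ in real dimension $2n$. It therefore lies in $\mathcal L^p$ for $p>4n$. ∎

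As usual, we add to $\mathcal H(X)$ a copy of the harmonic forms with the opposite parity, and let $F$ exchange the two copies. Then $F^2=1$. The operators $u$ are extended by zero.

Take $X=\mathbb{CP}^n\supset M$, and let $\mathcal A$ act on forms by
$$(\pi(a)\omega)(x)=\sum_{r(\gamma)=x}a(\gamma)\,(\gamma_*\omega)(x).$$
Each $\pi(a)$ is a finite sum of operators as in Lemma 4.1. So $\pi:\mathcal A\to\mathfrak D$ is a continuous homomorphism, in general not involutive. This is the *Dolbeault module*. Its character $\mathrm{Ch}(\bar\partial)$ is the pullback of the cocycle in (F6), taken in degree $4n+2$.

### The Todd cocycle

Fix $\kappa$. Choose a polynomial $Q_\kappa$ with the same $m$-jet as $\phi_\kappa$ at each eigenvalue of $\kappa$. The polynomial class function $\det Q_\kappa$ on $GL_n(\mathbb C)$ is a finite linear combination $\sum_Vc_V\,\mathrm{tr}_V$ of characters of polynomial representations. For each $V$, the formula
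$$a^V(\gamma)=a(\gamma)\,V(J(\gamma))$$
defines a homomorphism $\mathcal A\to\mathcal A\otimes\mathrm{End}\,V$.

**Lemma 4.2.** *In terms of the convolution algebra of forms $\Omega_c^*(\Gamma)$,*
$$\tau_\kappa(a_0,\dots,a_{2m})=\Big(\frac i{2\pi}\Big)^m\sum_Vc_V\int_{I_\kappa}\mathrm{tr}\big(a_0^V\,da_1^V\cdots da_{2m}^V\big).\tag{6}$$
*In particular, $\tau_\kappa$ is a continuous cyclic cocycle.*

*Proof.* The right side is (2) with $Q_\kappa$ in place of $\phi_\kappa$. The difference $\phi_\kappa-Q_\kappa$ is divisible by the $(m+1)$-st power of the minimal polynomial of $\kappa$. So the holomorphic function
$$R=(\det\phi_\kappa-\det Q_\kappa)\big(J(\gamma_0)\cdots J(\gamma_{2m})\big)$$
vanishes to order $m+1$ along $B_{2m}(I_\kappa)$.

Expand the difference of the two integrands by the Leibniz rule. A term with at most $m$ derivatives on $R$ vanishes on $B_{2m}(I_\kappa)$. A term with $j>m$ derivatives on $R$ contains a $(j,0)$-form, which restricts to zero on this $m$-dimensional complex manifold. This proves (6).

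Integration over $I_\kappa$ is a closed graded trace on $\Omega_c^*(\Gamma)$. This follows from Stokes' theorem and from the fact that $(\gamma_0,\gamma_1)\mapsto(\gamma_1,\gamma_0)$ is a biholomorphism of $B_1(I_\kappa)$. Hence (6) is a cyclic cocycle. ∎

Put $\tau=\sum_\kappa S^{2n+1-m}\tau_\kappa$. The sum is locally finite, so $\tau$ is a continuous cyclic cocycle of degree $4n+2$.

Let $\bar\Gamma$ be the groupoid of germs of arrows of $\Gamma$. It is Hausdorff by the identity principle. Both $\mathrm{Ch}(\bar\partial)$ and $\tau$ are pulled back along the homomorphism $C_c^\infty(\Gamma)\to C_c^\infty(\bar\Gamma)$ which sums over fibres. **In §§5–6 we therefore assume that $\Gamma=\bar\Gamma$.**

## 5. Test families

Fix a class $\kappa_0$ of order $k$, and let $x\in H_{\rm ev}(B\mathcal Z_{I_{\kappa_0}};\mathbb C)$. By (F4), $x$ comes from a smooth cocycle on an open cover $(W_i)$ of an open set $W\subset\mathbb R^{2b}$:
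$$y_i:W_i\to I_{\kappa_0},\qquad h_{ij}y_jh_{ij}^{-1}=y_i,\qquad h_{ij}h_{jl}=h_{il}.$$
Put $x_i=s(y_i)$. Let $T\to W$ be the vector bundle with transition functions $J(h_{ij})$. The group $\mu=\mathbb Z/k$ acts on $T$, with generator $\sigma$ acting by $J(y_i)$. Choose an invariant Hermitian metric on $T$, and a partition of unity $(\rho_j)$ subordinate to $(W_j)$.

For $w\in W_i$ and $z$ near $x_i(w)$, define
$$L_i(w,z)=\frac1k\sum_{a=0}^{k-1}\sum_j\rho_j(w)\,J(h_{ji}y_i^a)^{-1}\big((h_{ji}y_i^a)(z)-x_j(w)\big).$$
This is holomorphic in $z$. At $z=x_i(w)$ it vanishes and has derivative $1$. Reindexing the sums gives
$$L_i\circ h_{ij}=J(h_{ij})L_j,\qquad L_i\circ y_i=J(y_i)L_i .$$
Let $z_i$ be the fibrewise inverse of $L_i$. It maps a neighbourhood of the zero section of $T|_{W_i}$ to $M$.

Shrink $W$ and the cover so that the cover is finite, each new $W_i$ is relatively compact in the old one, and $x$ still comes from $W$. Let $P\subset T$ be a sufficiently small open ball bundle, with projection $w$, and put $P_i=P|_{W_i}$. Then $(w,z_i):P_i\to W\times M$ is an open embedding.

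For $g=\sigma^a$ and $p\in P_i\cap P_j$, let $h_{ij}^g(p)$ be the germ of the fibrewise map $z_i\,g\,z_j^{-1}$ at $z_j(g^{-1}p)$. On the zero section it equals $h_{ij}y_j^a$. By the identities above, for $P$ small it belongs to $\Gamma$ and depends continuously on $p$.

Let $\Sigma=\mathbb R^{2b}\cup\{\infty\}$. The map $p\mapsto(w(p),h_{ij}^g(p))$ identifies $P_i\cap P_j$ with an open bisection of the groupoid $\Sigma\times\Gamma$. We write $[f]_{ij}^g$ for a compactly supported function $f$ transported to this bisection.

Choose a relatively compact smaller ball bundle $P'\subset P$, over an open set $W'$ from which $x$ still comes. Choose invariant real functions $\chi_i\in C_c^\infty(P_i)$ with $\sum\chi_i^2=1$ on $P'$. Then
$$\Theta(fg)_{ij}=[\chi_i\chi_jf]_{ij}^g$$
defines a homomorphism from $\mathcal D=C_c^\infty(P')\rtimes\mu$ to matrices over $C_c^\infty(\Sigma\times\Gamma)$.

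Let $[\Sigma]$ be the cocycle $(i/2\pi)^b\int_\Sigma f_0\,df_1\cdots df_{2b}$. For a continuous even cyclic cocycle $\varphi$ on $\mathcal A$ and $\xi\in K^0_\mu(P')=K_0(\mathcal D)$, define the *test value*
$$t(\varphi,\xi)=\langle[\Sigma]\#\varphi,\ \Theta_*\xi\rangle .$$

**Lemma 5.1.** *If $t(\varphi,\xi)=0$ for all $\xi$, then $\varphi(\iota(x))=0$.*

*Proof.* **Step 1.** We show that $\iota([\mathrm{pt}]\times x)\in HC_*(\Sigma\times\Gamma)$ equals $\mathrm{ch}(\Theta_*\xi)$ for some $\xi\in K^0_\mu(P')\otimes\mathbb C$.

Let $\mathcal P$ be the pullback of $P'\rtimes\mu$ to the cover $(P_i\cap P')$. There are étale functors
$$P'\rtimes\mu\xleftarrow{\ \varepsilon\ }\mathcal P\xrightarrow{\ \psi\ }\Sigma\times\Gamma .$$
Here $\varepsilon$ is a Morita equivalence, and $\psi$ is given by the maps $(w,h_{ij}^g)$.

The homomorphism $\chi:a\mapsto(\chi_ia\chi_j)$ from $\mathcal D$ to $C_c^\infty(\mathcal P)$ satisfies $\varepsilon_*\chi_*=\mathrm{id}$, by (F5). Since each $(w,z_i)$ is injective, $\Theta_*=\psi_*\chi_*$ on localized chains. So $\Theta_*=\psi_*\varepsilon_*^{-1}$, and this commutes with $\iota$.

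Let $x'\in H_{\rm ev}(W')$ map to $x$. Regard the zero section $W'$ as a set of loops of $P'\rtimes\mu$ with group element $\sigma$. By (F3), $\iota(x')=\mathrm{ch}(\xi)$ for some $\xi\in K^0_\mu(P')\otimes\mathbb C$. On this set of loops, $\psi\varepsilon^{-1}$ is given by the inclusion $W'\subset\Sigma$ and the original cocycle $(y_i,h_{ij})$. The inclusion is null-homotopic, so $x'$ maps to $[\mathrm{pt}]\times x$.

**Step 2.** Let $p$ be a projection over $C^\infty(\Sigma)$, and let $p_*:HC_*(\Gamma)\to HC_*(\Sigma\times\Gamma)$ be induced by $a\mapsto p\otimes a$. We claim that under (F3), $p_*$ is exterior multiplication by the Chern character form of $p$, up to the usual normalizing constants.

The map $p_*$ is induced by a map of coefficient sheaves, so we check this there. Let $\nabla$ be a connection, pulled back from $\Sigma$, on the trivial bundle on which $p$ acts. The HKR map with connection (see [Go]) is the chain map
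$$a_0\otimes\dots\otimes a_l\mapsto\int_{\Delta^l}\mathrm{tr}\big(a_0e^{-\mathsf ut_0\nabla^2}[\nabla,a_1]\cdots[\nabla,a_l]e^{-\mathsf ut_l\nabla^2}\big),$$
where $\mathsf u$ is the periodicity variable. For $\nabla=d$ it is the matrix trace followed by the HKR map. If $[\nabla,p]=0$, its composite with $a\mapsto p\otimes a$ is $\mathrm{tr}(pe^{-\mathsf u\nabla^2})\wedge\mathrm{HKR}$. The transgression between these two connections involves only data on $\Sigma$. It is therefore an equivariant homotopy of maps of sheaves, which proves the claim.

**Step 3.** Choose $p$ with $\langle[\Sigma],p\rangle=1$, and a constant projection $p_0$ of the same rank. By Step 2,
$$(p_*-p_{0*})\,\iota(x)=C\,\iota([\mathrm{pt}]\times x)$$
for a constant $C$. Evaluate $[\Sigma]\#\varphi$ on both sides. The pullback of $[\Sigma]\#\varphi$ along $a\mapsto p\otimes a$ is $S^b\varphi$, and its pullback along $a\mapsto p_0\otimes a$ is zero. By Step 1, $\varphi(\iota(x))=C\,t(\varphi,\xi)=0$. ∎

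## 6. Proof of Theorem B

We show that both $\mathrm{Ch}(\bar\partial)$ and $\tau$ have test value
$$\frac1k\sum_{g\in\mu}\int_{P^g}\mathrm{ch}_g(\xi)\,\mathrm{td}_g(T).\tag{7}$$

Recall how $K_\mu^0(P')$ is identified with $K_0(\mathcal D)$. An equivariant bundle is the range of an invariant projection $p$ in a trivial bundle whose fibre is a representation $R$ of $\mu$. It corresponds to the idempotent
$$p\cdot\frac1k\sum_gR(g)\,g .\tag{8}$$
Classes with compact support are differences of such idempotents.

**Lemma 6.1.** *The test value $t(\mathrm{Ch}(\bar\partial),\xi)$ equals (7).*

*Proof.* By (F6), the test value is the integral over $\Sigma$ of the Chern character of an index. This is the index of $\xi$ for the family of Fredholm modules $\big(\bigoplus_i\mathcal H(\mathbb{CP}^n),\pi\Theta,F\big)$ parametrized by $\Sigma$.

We compare this family with the family $(\mathcal H(\bar P_w),F)_{w\in W}$, where $\bar P=\mathbb P(T\oplus\mathbb C)\supset P$ has the fibrewise Fubini–Study metric. On the latter, $fg\in\mathcal D$ acts by $\omega\mapsto f\,g_*\omega$. Define
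$$u\omega=\big(z_{i*}(\chi_i\omega)\big)_i,\qquad u'(\omega_i)_i=\sum_i\chi_i\,z_i^*\omega_i .$$
Then $\pi\Theta(a)=u\,a\,u'$, and $u'u$ acts as a unit on $\mathcal D$.

The families $u,u'$ have compact support in $W$. They and their commutators with $\bar\partial$ are $*$-strongly continuous in $w$ on every Sobolev space. By the proof of Lemma 4.1, $[F,u]$ and $[F,u']$ are $*$-strongly continuous families followed by a fixed compact inclusion. So they are norm-continuous families of compact operators. Apply (F5) in the algebra of operators on the direct sum of the two families which commute with $F$ modulo compacts. It shows that the two families have the same index map.

It remains to remove the Sobolev weights. On $(0,q)$-forms on $\bar P_w$, define
$$\Lambda=\Delta^{-q/4}\ \text{ on }\operatorname{im}\bar\partial,\qquad \Lambda=\Delta^{(1-q)/4}\ \text{ on }\operatorname{im}\bar\partial^*,\qquad \Lambda=1\ \text{ on harmonic forms.}$$
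This is a $\mu$-equivariant isomorphism $\mathcal H(\bar P_w)\to L^2$. Off the harmonic forms,
$$\Lambda F\Lambda^{-1}=(\bar\partial+\bar\partial^*)\Delta^{-1/2}.$$
For a smooth function $f$ and $0\le t\le1$, the operator
$$\Lambda^tf\Lambda^{-t}-f=[\Lambda^t,f]\Lambda^{-t}$$
is pseudodifferential of order at most $t/2-1\le-1/2$. It is compact and norm-continuous in $(t,w)$. The representations $a\mapsto\Lambda^ta\Lambda^{-t}$ on $L^2$ thus give a homotopy to the ordinary Dolbeault family.

By (8), the index of $\xi$ for that family is the $\mu$-invariant part of the equivariant index. Averaging (F7) over $\mu$ gives (7). ∎

**Lemma 6.2.** *The test value $t(\tau,\xi)$ equals (7).*

*Proof.* Write $\kappa(g)$ for the conjugacy class of $g$ acting on the fibres of $T$.

**The trivial representation.** Consider the cocycle $(i/2\pi)^m\int_{I_\kappa}a_0\,da_1\cdots da_{2m}$. Its product with $[\Sigma]$ is the analogous integral over $\Sigma\times I_\kappa$, of degree $2q=2m+2b$.

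Pull this product back by $\Theta$. The $\chi_i$ are invariant, and each index $i$ occurs twice in the matrix trace. Since $\sum\chi_i\,d\chi_i=0$ on $P'$ and $d\chi_i\wedge d\chi_i=0$, all terms containing some $d\chi_i$ vanish. Also, $h_{ii}^g(p)$ is a loop exactly when $gp=p$. So the pullback is
$$(a_0,\dots,a_{2q})\mapsto\Big(\frac i{2\pi}\Big)^q\sum_{g:\,\kappa(g)=\kappa}\int_{P^g}(a_0\,da_1\cdots da_{2q})_g ,$$
where the subscript denotes the coefficient of $g$. By (8), its pairing with $\xi$ is
$$\frac1k\sum_{g:\,\kappa(g)=\kappa}\int_{P^g}\mathrm{ch}_g(\xi).$$

**A general representation $V$.** Let $T^V$ be the bundle associated by $V$ with the fibrewise tangent bundle of $P$, which is the pullback of $T$. We claim that
$$(\Theta_*\xi)^V=\Theta_*(\xi\otimes T^V).$$
Choose a representation $R$ of $\mu$ and equivariant maps $j:T^V\to P\times R$ and $j':P\times R\to T^V$ with $j'j=1$. Tensoring with $T^V$ is induced by the homomorphism $\alpha(fg)=f\,jj'R(g)\,g$.

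Let $\psi_i$ be the trivialization of $T^V$ over $P_i$ given by $z_i$. Put
$$v_{il}=[\chi_i\chi_l\,\psi_ij']_{il}^1,\qquad v'_{li}=[\chi_l\chi_i\,j\psi_i^{-1}]_{li}^1 .$$
Then $v'v$ acts as a unit on the image of $\Theta\alpha$. Since $\psi_i\,g\,\psi_l^{-1}=V(J(h_{il}^g))$, we also have $v\,\Theta\alpha(a)\,v'=\Theta(a)^V$. The claim follows from (F5).

**Summation.** Formula (6) now gives
$$t(\tau,\xi)=\frac1k\sum_g\int_{P^g}\mathrm{ch}_g(\xi)\prod_jQ_{\kappa(g)}(\lambda_je^{x_j}).$$
The last product differs from $\mathrm{td}_g(T)$ by terms of degree greater than $m=\dim I_{\kappa(g)}$ in the Chern roots.

These terms vanish by Bott's argument. For $g=\sigma^a$, the eigenbundles of $g$ are pulled back, by the cocycle $(y_i^a,h_{ij})$, from equivariant holomorphic bundles on $I_{\kappa(g)}$. Patch the flat connections of local holomorphic frames with a partition of unity on $W$. The resulting curvature lies in the ideal generated by pullbacks of $(1,0)$-forms on $I_{\kappa(g)}$. The $(m+1)$-st power of this ideal is zero. ∎

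**End of the proof.** Let $\varphi=\mathrm{Ch}(\bar\partial)-\tau$. By continuity it extends to the chains in (F1). By Lemmas 6.1, 6.2 and 5.1, it vanishes on the image of $\iota$ for every $\kappa_0$. So by (F3), $S^{2n}\varphi$ vanishes on $HC_*(\Gamma)_{I_{\rm fin}}$. By Theorem A, $S^N\varphi$ vanishes on $HC_*(\Gamma)_{I_{\inf}}$.

Since $N\ge2n$, the cocycle $S^N\varphi$ vanishes on all cycles. It is therefore the coboundary of a linear functional on the cyclic chains. Restricting to algebraic tensors gives $[\varphi]=0$ in $HP^0(\mathcal A)$. ∎

## 7. Consequences

**Proof of Corollary C.** By definition, $\rho_!x=\mathrm{Ind}\big((\pi\otimes1)\tilde\rho(x)\big)$. By (F6), its Chern character is $\mathrm{Ch}(\bar\partial)\cap\mathrm{ch}(\tilde\rho(x))$. The element $\tilde\rho(x)$ has entries in the algebraic tensor product $\mathcal A\otimes\mathcal B$, with a unit adjoined. So this cap product depends only on the class of $\mathrm{Ch}(\bar\partial)$ in $HP^0(\mathcal A)$. Now apply Theorem B. ∎

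**Proof of Corollary D.** For $n=1$ the set $I_{\inf}$ is discrete. The part of (1) over an invariant subset of $I_{\inf}$ is a functional on the corresponding summand of $HC_0(\Gamma)_{I_{\inf}}$. By Theorem A it is killed by $S^N$.

A germ $z+cz^\nu+\cdots$ with $c\ne0$ and $\nu\ge2$ has $k$-th iterate $z+kcz^\nu+\cdots$, so it has infinite order. Nontrivial germs of finite order therefore have $\nu=1$, and $[\Phi]=[\Phi_{\rm fin}]$.

Perrot's $fU_g^*$ acts by $\xi\mapsto f\cdot(\xi\circ g)$, so in our notation $J=1/g'$. For $\kappa\ne1$, formula (2) gives the terms $a(g,z_0)/(1-g'(z_0))$.

For $\kappa=1$ we may take $Q_\kappa(\lambda)=(1+\lambda)/2$. Let $\delta(fU_g^*)=(\partial\log g')fU_g^*$ be Perrot's modular differential. For the standard representation $V$ we have $d(a^V)=((d-\delta)a)^V$. Since $\delta a_1\,\delta a_2=0$, formula (6) becomes
$$\tau_1(a_0,a_1,a_2)=-\frac1{2\pi i}\int_{I_1}a_0\,\nabla a_1\,\nabla a_2,\qquad \nabla=d-\tfrac12\delta .$$
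This is $\mathrm{Td}$, with the normalization used in the explicit index formulas of [P2]. ∎

**Arbitrary manifolds.** Let $M$ be any second countable complex manifold. Choose a locally finite cover by charts, place the charts disjointly in $\mathbb C^n$, and let $\Gamma'$ be the pullback of $\Gamma$ to their union. Subordinate functions with $\sum\chi_i^2=1$ give a homomorphism $a\mapsto(\chi_ia\chi_j)$ from $C_c^\infty(\Gamma)$ to $C_c^\infty(\Gamma')$. Theorem B pulls back along it. When $M$ is compact, Lemma 4.1 and (F5) identify the pulled-back character with that of the Dolbeault module $\mathcal H(M)$ itself.

**Coefficients.** An equivariant holomorphic vector bundle, trivialized over the charts, is a holomorphic cocycle $E:\Gamma'\to GL_r(\mathbb C)$. The Dolbeault module with coefficients in $E$ is obtained by composing with the homomorphism $a\mapsto aE$. So Theorem B holds for it, with the additional factor $\mathrm{tr}\big(E(\gamma_0)\cdots E(\gamma_{2m})\big)$ inside the bracket in (2).
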